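\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Long}{Length}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\title[Entire graphs in Killing submersions and the Cheeger constant]{Entire graphs in Killing submersions\\ and the Cheeger constant}
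\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 MSC: Primary 53A10, 53C42; Secondary 53C50, 35J93, 35B08}

\begin{abstract}
Lee and Manzano showed that a unit Killing submersion over a non-compact simply connected surface $M$ has no entire graph whose mean curvature satisfies $\inf|H|>\frac12\Ch(M)$, where $\Ch(M)$ is the Cheeger constant. We prove that this threshold is exact for every base and every bundle curvature: each smooth function with $\sup|H|<\frac12\Ch(M)$ is the mean curvature of an entire graph. No completeness, curvature, or growth assumption is needed. At the threshold we settle two conjectures. Every smooth function on the plane is the mean curvature of an entire spacelike graph in the Lorentz--Minkowski space $\LL^3$, and the analogous statement holds in the anti--de Sitter spacetime. In contrast, there is a unit Killing submersion over a complete plane which contains no entire minimal graph.
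\end{abstract}

\maketitle

\section{Introduction}

Whether a given function is the mean curvature of an entire graph is a basic question in both Riemannian and Lorentzian geometry. In the Riemannian case there is an isoperimetric obstruction, which goes back to Heinz~\cite{He}. In the Lorentzian case there is no such restriction on the mean curvature, but a limit of spacelike solutions can degenerate along null geodesics~\cite{BS,Ba88}. Our aim is to determine how far the isoperimetric obstruction is the only one in three-manifolds fibered by a unit Killing vector field.

Let $M$ be a non-compact simply connected Riemannian surface. We write $\E^3(M,\tau)$ and $\LL^3(M,\tau)$ for the simply connected Riemannian and Lorentzian unit Killing submersions over $M$ with bundle curvature $\tau\in\mathcal C^\infty(M)$. Extending a duality of Calabi~\cite{Ca}, Lee and Manzano~\cite{LM} found a twin correspondence between graphs with mean curvature $H$ in $\E^3(M,\tau)$ and spacelike graphs with mean curvature $\tau$ in $\LL^3(M,H)$. They proved that, if $\inf_M|H|>\frac12\Ch(M)$, then no $\E^3(M,\tau)$ has an entire graph with mean curvature $H$, and $\LL^3(M,H)$ has neither entire spacelike graphs nor complete spacelike surfaces.

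Much less is known about existence. The closest results and conjectures are the following:
\begin{itemize}
\item Del Prete, Lee and Manzano~\cite{DLM} extended the duality and the non-existence theorem to Killing fields of variable length. They investigated whether half the Cheeger constant is the critical mean curvature, and answered this for rotationally invariant spaces with zero bundle curvature. Over bounded Euclidean domains, again with zero bundle curvature, the sharp isoperimetric condition is due to Giusti~\cite{Gi}.
\item A conjecture recorded in~\cite{DLM}, and attributed there to~\cite{LM}, asserts that every smooth function on $\R^2$ is the mean curvature of an entire spacelike graph in $\LL^3$. It is proved in~\cite[Theorem~4.3]{DLM} for bounded functions with bounded gradient. The same paper covers functions invariant under rotations or translations.
\item Manzano~\cite[Question~6.1]{Ma} conjectured that Riemannian Killing submersions over $M$ contain entire minimal graphs whatever the bundle curvature. The corresponding problem over a compact base was solved by Lerma and Manzano~\cite{LeM}.
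\end{itemize}

In this paper we prove a converse to the theorem of Lee and Manzano. It is best expressed through the isoperimetric ratio
\[
\I(H)=\sup_D\frac{\left|\int_D2H\right|}{\Long(\partial D)},
\]
where $D$ runs over the relatively compact open subsets of $M$ with smooth boundary. If $\I(H)>1$, then Heinz's argument excludes entire graphs with mean curvature $H$. Our main result (Theorem~\ref{thm:main}) states that \textit{if $\Ch(M)>0$ and $\I(H)<1$, then $\E^3(M,\tau)$ has an entire graph with mean curvature $H$ for every $\tau\in\mathcal C^\infty(M)$}. Equivalently, every smooth function is the mean curvature of an entire spacelike graph in $\LL^3(M,H)$. Both hypotheses hold when $\sup_M|H|<\frac12\Ch(M)$, so the constant $\frac12\Ch(M)$ is optimal in each individual space. The base may be incomplete, and $\tau$ may grow and oscillate arbitrarily.

After the preliminaries of Section~\ref{sec:pre}, we develop the method in Section~\ref{sec:light}. We work on the Lorentzian side, where a limit of solutions is again a solution unless its graph contains an inextendible null geodesic. This compactness principle is well known, see~\cite{BS,Ba88}, and its twin is the theory of divergence lines~\cite{MRR,DLM}. The new ingredient is a way of avoiding such geodesics. We add large sources and sinks to the mean curvature far away, and let them depend on the solution, so that they act against any null geodesic which is about to form. Brouwer's theorem yields a solution of this coupled problem. In Section~\ref{sec:sub} we show that a failure of this procedure would produce a cycle of almost null curves, which the Gromov hyperbolicity of $M$ rules out.

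Section~\ref{sec:crit} deals with the critical value $|H|=\frac12\Ch(M)$. We prove that existence persists for every $\tau$ when $M$ is the Euclidean or the hyperbolic plane (Theorem~\ref{thm:forms}). This establishes the conjecture in $\LL^3$ in full, together with its analogue in the anti--de Sitter spacetime.

Finally, we disprove Manzano's conjecture. We give an explicit complete metric on $\R^2$, bi-Lipschitz to the Euclidean one, and a bundle curvature for which there is no entire minimal graph (Theorem~\ref{thm:counter}). Hence the hypothesis $\Ch(M)>0$ cannot be removed from the main theorem, and existence at the critical value can depend on $\tau$. We do not characterize the bases for which it does. A variant of the example shows that the main theorem also needs its assumption on the length of the Killing field.

\section{Preliminaries on spacelike graphs}\label{sec:pre}

Throughout the paper, $(M,g)$ is a smooth, oriented, non-compact, simply connected surface, not necessarily complete. We denote by $d$ its distance and by $J$ the rotation of angle $\frac\pi2$. We fix $o\in M$ and write $|p|=d(o,p)$. An open subset is \textit{regular} if it is non-empty, relatively compact, and has smooth boundary. The Cheeger constant $\Ch(M)$ is the infimum of $\Long(\partial D)/\Area(D)$ over regular sets $D$.

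For each $H\in\mathcal C^\infty(M)$ there is a smooth vector field $Z_H$ with $\diver(JZ_H)=2H$, which we call a \textit{potential} of $H$. One is obtained by radial integration in a conformal chart (the Calabi potential of~\cite{LM}). The spaces $\E^3(M,\tau)$ and $\LL^3(M,H)$ are $M\times\R$ with the metrics
\[
g+(\df z+\langle Z_\tau,\cdot\rangle)^2\qquad\text{and}\qquad g-(\df z-\langle Z_H,\cdot\rangle)^2,
\]
respectively, and $\pi$ denotes the projection onto $M$. Two potentials of the same function differ by a gradient, which amounts to a change of zero section.

We abbreviate $Z=Z_H$. The graph $z=u$ in $\LL^3(M,H)$ is spacelike when $G_u=\nabla u-Z$ satisfies $\|G_u\|<1$. It then has mean curvature $\tau$ if and only if
\begin{equation}\label{eq:main}
\diver\left(\frac{G_u}{\nu_u}\right)=2\tau,\qquad\text{where }\nu_u=\sqrt{1-\|G_u\|^2}.
\end{equation}
A \textit{solution} of~\eqref{eq:main} always means a smooth function with $\|G_u\|<1$. It is \textit{entire} if it is defined on all of $M$.

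\begin{theorem}[\textbf{Twin correspondence}, \cite{LM}]\label{thm:twin}
Over a simply connected open subset of $M$, the relation
\[
G_u/\nu_u=J(\nabla v+Z_\tau)
\]
defines a bijection, up to additive constants, between solutions $u$ of~\eqref{eq:main} and graphs $z=v$ with mean curvature $H$ in $\E^3(M,\tau)$. The upward unit normal $N$ of the graph of $v$ satisfies $\langle N,\partial_z\rangle=\nu_u$.
\end{theorem}

Item \textbf{(a)} of the next lemma is Heinz's argument, and item \textbf{(b)} is a smooth version of the continuous max-flow min-cut theorem~\cite{St}. The ratio $\I(H)$ corresponds to the weight that Harris~\cite{Ha} uses to study causality in stationary spacetimes.

\begin{lemma}[\textbf{Bounded potentials}]\label{lem:potential}
Let $H\in\mathcal C^\infty(M)$.
\begin{itemize}
\item[\textbf{(a)}] If $\LL^3(M,H)$ has an entire spacelike graph, or some $\E^3(M,\tau)$ has an entire graph with mean curvature $H$, then $|\int_D2H|<\Long(\partial D)$ for all regular $D$. In particular, $\I(H)\leq1$.
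\item[\textbf{(b)}] If $\I(H)<\lambda<\infty$, then $H$ has a potential with $\|Z\|\leq\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:twin}, either hypothesis in \textbf{(a)} provides an entire function $u$ with $\|G_u\|<1$. It suffices to integrate $\diver(JG_u)=-2H$ over $D$.

As for \textbf{(b)}, the coarea formula gives $|\int2H\eta|\leq\I(H)\int\|\nabla\eta\|$ for all $\eta\in\mathcal C^\infty_c(M)$. By the Hahn--Banach theorem there is a measurable field $V$ with $\|V\|\leq\I(H)$ and $\diver V=2H$ weakly. If $Z_0$ is any potential, then $V-JZ_0$ is divergence free, so $V=J(Z_0+\nabla w)$ for a locally Lipschitz function $w$. Let $2\varepsilon=\lambda-\I(H)$, and let $\{\chi_i\}_{i\geq1}$ be a locally finite partition of unity with compact supports in charts. Mollifying $w$, we get smooth functions $w_i$ such that $\|Z_0+\nabla w_i\|\leq\I(H)+\varepsilon$ and $|w_i-w|\,\|\nabla\chi_i\|\leq2^{-i}\varepsilon$ on $\supp\chi_i$. Then
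\[
Z=Z_0+\nabla\sum\chi_iw_i=\sum\chi_i(Z_0+\nabla w_i)+\sum(w_i-w)\nabla\chi_i
\]
is the desired potential.
\end{proof}

From now on we assume that $\|Z\|<1$ everywhere. Equation~\eqref{eq:main} and the rest of this section make sense on any connected oriented surface carrying such a field $Z$, and we will also use them on closed surfaces. The Fermat metric is the Finsler metric
\[
F(X)=\|X\|+\langle Z,X\rangle\leq2\|X\|.
\]
Paths are assumed Lipschitz, and $d_F(p,q)$ is the infimum of the $F$-lengths of paths from $p$ to $q$. It is not symmetric in general.

\begin{definition}[\textbf{Slack}]
Given a continuous function $u$ and a path $\gamma$ from $p$ to $q$, we set
\[
s_u(\gamma)=\int F(\gamma')\,\df t-u(q)+u(p),\qquad s_u(p,q)=d_F(p,q)-u(q)+u(p),
\]
and call $s_u(\gamma)$ the \textit{slack} of $\gamma$. The function $u$ is \textit{weakly spacelike} if every path has non-negative slack. Equivalently, $u$ is locally Lipschitz and $\|G_u\|\leq1$ almost everywhere.
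\end{definition}

The slack is additive under concatenation, and $s_u(p,q)$ is the infimum of the slacks of paths from $p$ to $q$. Each function $d_F(p,\cdot)$ is weakly spacelike. If $u$ is weakly spacelike, then $u$ is $2$-Lipschitz and $s_u(p,\cdot)$ is $4$-Lipschitz. Thus the set $\W$ of weakly spacelike functions on $M$ vanishing at $o$ is a compact metrizable space under locally uniform convergence.

\begin{lemma}[\textbf{Flux inequality}]\label{lem:flux}
Let $u$ solve~\eqref{eq:main} on the whole surface. Given a point $p$ and $\varepsilon>0$, let $\eta=\max\{\varepsilon-s_u(p,\cdot),0\}$. If $\eta$ has compact support, then
\[
\int2\tau\eta\leq\Area(\{\eta>0\}).
\]
\end{lemma}

\begin{proof}
Let $w=d_F(p,\cdot)$. Almost everywhere on $\{\eta>0\}$ we have $\nabla\eta=G_u-G_w$ and $\|G_w\|\leq1$. Therefore
\[
\int2\tau\eta=\int_{\{\eta>0\}}\frac{\langle G_u,G_w-G_u\rangle}{\nu_u}\leq\int_{\{\eta>0\}}\frac{\|G_u\|(1-\|G_u\|)}{\sqrt{1-\|G_u\|^2}},
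\]
and the last integrand is at most $1$.
\end{proof}

\section{Light lines}\label{sec:light}

Our only a priori estimate comes from the twin surface. It is a Harnack inequality for the angle function, of the kind used by Schoen and Yau for Jang's equation~\cite{SY}.

\begin{lemma}[\textbf{Harnack inequality}]\label{lem:harnack}
Let $U$ be open, let $K\subset U$ be compact, and let $\mathcal B$ be a bounded subset of $\mathcal C^\infty(U)$. There is $C>0$ such that every solution of~\eqref{eq:main} on $U$ with $\tau\in\mathcal B$ satisfies
\[
|\langle\nabla\log\nu_u,G_u\rangle|\leq C\|G_u\|\qquad\text{on }K.
\]
\end{lemma}

\begin{proof}
The statement is local, so we may assume that $U$ is a disk. Radial integration gives potentials $Z_\tau$, $\tau\in\mathcal B$, which are bounded in $\mathcal C^\infty(U)$. Let $\Sigma\subset\E^3(U,\tau)$ be the twin graph, with second fundamental form $\mathrm{II}$. Fix an open set $U'\supset K$ with compact closure in $U$.

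We claim that $\|\mathrm{II}\|\dist(\pi(\cdot),\partial U')$ is uniformly bounded on $\Sigma\cap\pi^{-1}(U')$. Otherwise, take a sequence of graphs for which its maximum diverges. Translate each maximum point to height zero, and rescale so that $\|\mathrm{II}\|=1$ there. Since $\pi$ does not increase distances, the rescaled surfaces have $\|\mathrm{II}\|\leq2$ on intrinsic balls of diverging radii. The ambient metrics converge smoothly to the Euclidean metric, and the prescribed mean curvatures converge smoothly to zero. By Schauder estimates, a subsequence converges smoothly to a complete non-flat minimal surface in $\R^3$ whose Gauss map lies in a closed hemisphere. This contradicts Osserman's theorem that the Gauss map of a complete non-flat minimal surface has dense image~\cite{Os}.

Hence, around each point over $K$, the surface $\Sigma$ is a graph of uniform size over its tangent plane, with uniform bounds on all derivatives. Vertical translations preserve $H\circ\pi$, so $\nu=\langle N,\partial_z\rangle>0$ solves the linearized equation
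\[
\Delta_\Sigma\nu+\left(\|\mathrm{II}\|^2+\mathrm{Ric}(N,N)-2N(H\circ\pi)\right)\nu=0.
\]
The linear Harnack inequality and Schauder estimates~\cite{GT} give $\|\nabla^\Sigma\nu\|\leq C\nu$ over $K$. By Theorem~\ref{thm:twin}, $G_u$ is orthogonal to $\nabla v+Z_\tau$. This means that the horizontal lift of $G_u$ is tangent to $\Sigma$, and the estimate follows.
\end{proof}

Over a closed base, results like the following go back to Gerhardt~\cite{Ge} and Bartnik~\cite{Ba84}. We include a short proof of the version we need.

\begin{lemma}[\textbf{Closed base surfaces}]\label{lem:closed}
Let $S$ be a closed connected oriented surface with a smooth field $Z$ such that $\|Z\|<1$, and let $o\in S$. For each $\tau\in\mathcal C^\infty(S)$ with zero integral, \eqref{eq:main} has a unique solution on $S$ with $u(o)=0$. It depends continuously on $\tau$.
\end{lemma}

\begin{proof}
Uniqueness follows by testing with the difference of two solutions, because $G\mapsto G/\sqrt{1-\|G\|^2}$ is strictly monotone.

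Let $\lambda=\max\|Z\|$ and $\nu_0=(1-\frac14(1+\lambda)^2)^{1/2}$. If $\nu_u(p)<\nu_0$, follow the integral curve of $G_u/\|G_u\|$ from $p$. As long as $\nu_u\leq\nu_0$, the function $u$ grows at rate at least $\|G_u\|-\lambda\geq\frac12(1-\lambda)$. Since $u$ is $2$-Lipschitz, $\nu_u$ reaches $\nu_0$ within time $t_0=4\,\mathrm{diam}(S)/(1-\lambda)$. Lemma~\ref{lem:harnack} then gives $\nu_u(p)\geq\nu_0e^{-Ct_0}$.

The equation is therefore uniformly elliptic when $\tau$ ranges over a bounded subset of $\mathcal C^\infty(S)$. The H\"older gradient estimate~\cite[Chapter~13]{GT} and Schauder theory bound all derivatives of $u$. The linearization is an elliptic operator in divergence form without lower order terms, so it is an isomorphism from $\mathcal C^{2,\alpha}(S)/\R$ onto the functions in $\mathcal C^{0,\alpha}(S)$ with zero integral. The continuity method, started at $u=0$, gives existence. Continuous dependence follows from the estimates and uniqueness.
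\end{proof}

We return to $M$ and fix $\tau\in\mathcal C^\infty(M)$.

\begin{definition}[\textbf{Light lines and limit solutions}]
A \textit{light line} of $u\in\W$ is a unit speed curve $\gamma:(t_-,t_+)\to M$ whose compact subarcs have zero slack, and which has no limit in $M$ at any finite end of $(t_-,t_+)$. Given a relatively compact open set $U$, we say that $u\in\W$ is a \textit{limit solution on $U$} if $u|_U$ is a uniform limit of solutions of~\eqref{eq:main} on $U$.
\end{definition}

\begin{lemma}[\textbf{Convergence}]\label{lem:convergence}
Let $U_1\subset U_2\subset\cdots$ exhaust $M$, and let $u_m$ be a limit solution on $U_m$. If $u_m\to u$ in $\W$ and $u$ has no light lines, then $u$ is an entire solution of~\eqref{eq:main}.
\end{lemma}

\begin{proof}
There are solutions $w_m$ on $U_m$ converging locally uniformly to $u$. If on each compact set $\nu_{w_m}$ is eventually bounded away from zero, then elliptic estimates give smooth convergence, and we are done. Otherwise, along a subsequence, there are points $p_m\to p$ with $\nu_{w_m}(p_m)\to0$. We will construct a light line through $p$.

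Take an exhaustion by compact sets $K_j\subset\mathrm{int}\,K_{j+1}$ with $p\in\mathrm{int}\,K_1$. Let $\gamma_m$ be the integral curve of $G_{w_m}/\|G_{w_m}\|$ with $\gamma_m(0)=p_m$. Let $t_{m,j}$ be the minimum of $j$ and the first time at which $\gamma_m$ meets $\partial K_j$. For fixed $j$, Lemma~\ref{lem:harnack} shows that $\gamma_m$ is defined up to that time when $m$ is large, and that $\|G_{w_m}\|\to1$ uniformly along $\gamma_m([0,t_{m,j}])$.

After a diagonal argument, $t_{m,j}\to t_j>0$ and these arcs converge to the restrictions to $[0,t_j]$ of a $1$-Lipschitz curve $\gamma$. Passing to the limit in $(w_m\circ\gamma_m)'=\|G_{w_m}\|+\langle Z,\gamma_m'\rangle$, we get
\[
u(\gamma(t))-u(p)=t+\int_0^t\langle Z,\gamma'\rangle.
\]
As slacks are non-negative, $\gamma$ has unit speed and zero slack. If $t_+=\sup t_j$ is finite, then $\gamma(t_j)\in\partial K_j$ for large $j$, so $\gamma$ has no limit at $t_+$. The same argument for negative times completes $\gamma$ to a light line, contrary to our assumption.
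\end{proof}

The next result is the main tool of the paper. Its conclusion is the optimality condition in Kantorovich's duality for transporting $\sigma_x^+$ to $\sigma_x^-$ with cost $d_F$. The point is that these densities are allowed to depend on the resulting function.

\begin{proposition}[\textbf{Fixed point principle}]\label{prop:fixed}
Let $U\subset M$ be open and relatively compact, and let $K\subset M$ be compact. Let $Q\subset\R^m$ be compact and convex, and let $\Psi:\mathcal C^0(K)\to Q$ be continuous. Let $x\mapsto\sigma_x^\pm$ be continuous maps from $Q$ to $\mathcal C^\infty(M)$ such that
\[
\sigma_x^\pm\geq0,\qquad\supp\sigma_x^\pm\subset K\setminus U,\qquad\int\sigma_x^+=\int\sigma_x^-.
\]
Then there is a limit solution $u$ on $U$ such that, for $x=\Psi(u|_K)$, the following holds: whenever $\sigma_x^+(p)>0$, there is $q\in\supp\sigma_x^-$ with $s_u(p,q)=0$.
\end{proposition}

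\begin{proof}
Exhaust $M$ by closed disks $D_n$ whose interiors contain $K\cup\overline U\cup\{o\}$. We first extend $(D_n,g,Z)$ to a closed surface $S_n$ as in Lemma~\ref{lem:closed}, whose Fermat distance $d_n$ satisfies
\begin{equation}\label{eq:noshortcut}
d_n\geq d_F\qquad\text{on }D_n\times D_n.
\end{equation}
Choose smooth functions $0\leq\chi\leq1\leq\phi$ on $M$, both equal to $1$ near $D_n$, such that $\chi$ has compact support and $\phi\geq3$ wherever $\chi\neq1$. The metric $\phi^2g$ and the field $\chi\phi^{-2}Z$ have Fermat metric $\phi\|\cdot\|+\chi\langle Z,\cdot\rangle\geq F$. Take $\phi$ so large on a compact annulus surrounding $\supp\chi$ that any path crossing the annulus has length greater than $\max_{D_n\times D_n}d_F$. Then replace the exterior of the annulus by a disk, on which the field is zero. This gives $S_n$ and~\eqref{eq:noshortcut}.

Extend $\tau|_{D_n}$ to $\tau_n\in\mathcal C^\infty(S_n)$ with zero integral, and set
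\[
\Lambda_n=n\left(\Area(S_n)+\int_{S_n}|\tau_n|\right),\qquad\sigma_x=\sigma_x^+-\sigma_x^-.
\]
For $x\in Q$, let $u_{n,x}$ be the solution on $S_n$ with mean curvature $\tau_n+\Lambda_n\sigma_x$ given by Lemma~\ref{lem:closed}. By Brouwer's theorem, $x\mapsto\Psi(u_{n,x}|_K)$ has a fixed point $x_n$. Along a subsequence, $x_n\to x$ and $u_n=u_{n,x_n}$ converges locally uniformly to some $u\in\W$. Then $u$ is a limit solution on $U$, and $x=\Psi(u|_K)$.

Suppose that the conclusion fails at $p$. By compactness, $s_u(p,\cdot)\geq2\varepsilon$ on $\supp\sigma_x^-$ for some $\varepsilon>0$. Define $\eta_n=\max\{\varepsilon-s_{u_n}(p,\cdot),0\}$, with the slack computed in $S_n$. We have $0\leq\eta_n\leq\varepsilon$, and $\eta_n\geq\frac\varepsilon2$ on a fixed neighborhood of $p$. By~\eqref{eq:noshortcut}, $\eta_n$ vanishes on $\supp\sigma_x^-$ for large $n$. Since $\sigma_{x_n}\to\sigma_x$ uniformly, with supports in $K$, there is $c>0$ such that $\int\sigma_{x_n}\eta_n\geq c$ for large $n$. Lemma~\ref{lem:flux} yields
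\[
2c\Lambda_n\leq\Area(S_n)+2\varepsilon\int_{S_n}|\tau_n|,
\]
which is false for large $n$.
\end{proof}

Taking $\sigma_x^\pm=0$ shows in particular that limit solutions exist on every relatively compact open set.

\section{Subcritical mean curvature}\label{sec:sub}

In this section we assume that $\Ch(M)>0$, and we parametrize paths by arc length. Given $A\geq1$, a path $\gamma$ is an \textit{$A$-quasigeodesic} if $|t-s|\leq A\,d(\gamma(s),\gamma(t))+A$ for all $s,t$. We define the \textit{level} of a path and the Gromov product by
\[
\ell(\gamma)=\dist(o,\gamma),\qquad(p|q)=\tfrac12\left(|p|+|q|-d(p,q)\right)\leq\min\{|p|,|q|\}.
\]
The next lemma is an instance of Gromov's principle that a linear isoperimetric inequality implies hyperbolicity~\cite{Gr}. Since $M$ need not be complete or have bounded geometry, we give a proof. Its last step follows Bonk~\cite{Bo}.

\begin{lemma}[\textbf{Hyperbolicity of the base}]\label{lem:hyp}
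For each $A\geq1$ there is $\delta>0$ such that:
\begin{itemize}
\item[\textbf{(a)}] $(p|q)\geq\ell(\gamma)-\delta$ for every $A$-quasigeodesic $\gamma$ from $p$ to $q$.
\item[\textbf{(b)}] $(p|q)\geq\min\{(p|z),(z|q)\}-\delta$ for all $p,q,z\in M$.
\end{itemize}
\end{lemma}

\begin{proof}
For every closed path $\Gamma$ and all $1$-Lipschitz functions $\phi,\psi$ we have
\begin{equation}\label{eq:stokes}
\left|\int_\Gamma\phi\,\df\psi\right|\leq\frac{5}{\Ch(M)}\Long(\Gamma).
\end{equation}
Indeed, by uniform approximation it suffices to consider smooth $2$-Lipschitz functions. Then $\df\phi\wedge\df\psi$ has norm at most $4$, so by Lemma~\ref{lem:potential}\textbf{(b)} it has a primitive of norm at most $5/\Ch(M)$. This primitive differs from $\phi\,\df\psi$ by an exact form.

Next we show that two $A$-quasigeodesics $\gamma_1,\gamma_2$ with the same endpoints are at Hausdorff distance at most a constant $C(A)$. Let $r$ be the maximum of $\dist(\cdot,\gamma_2)$ on $\gamma_1$. Shift the parameter so that it is attained at $p=\gamma_1(0)$, and assume that $r>2A$. Let $\alpha$ be the part of $\gamma_1$ where $|t|\leq A(2r+2)$. Each endpoint of $\alpha$ either lies on $\gamma_2$ or is at distance at least $2r+1$ from $p$. In both cases it can be joined to $\gamma_2$ by a path of length at most $r+1$ which avoids the open ball $B(p,r)$. These paths and an arc of $\gamma_2$ complete $\alpha$ to a closed path $\Gamma$, whose length is at most $r$ times a constant depending on $A$. Set
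\[
\phi=\min\left\{\tfrac r2,\max\{r-d(p,\cdot),0\}\right\},\qquad\psi=\min\left\{\tfrac r{2A}-1,\dist(\cdot,\alpha|_{t\leq0})\right\}.
\]
The function $\phi$ vanishes on the added paths and equals $\frac r2$ on $\alpha([0,\frac r2])$. Along $\alpha$, the function $\psi$ vanishes for $t\leq0$ and equals $\frac r{2A}-1$ for $t\geq\frac r2$. Hence $\int_\Gamma\phi\,\df\psi=\frac r2(\frac r{2A}-1)$, and~\eqref{eq:stokes} bounds $r$.

Write $[x,y]$ for any path from $x$ to $y$ of length at most $d(x,y)+1$. It is a $1$-quasigeodesic, and $\ell([x,y])\geq(x|y)-\frac12$ by the triangle inequality. Let $\gamma$ be an $A$-quasigeodesic from $p$ to $q$, let $z\in M$, and let $w$ be a point of $\gamma$ nearest to $z$. If $x\in[z,w]$ and $y\in\gamma$, then the part of $[z,w]$ after $x$ has length at most $d(z,y)+1-d(z,x)\leq d(x,y)+1$. It follows that $d(w,y)\leq2d(x,y)+1$. So $[z,w]$ followed by either arc of $\gamma$ issuing from $w$ is a $(2A+1)$-quasigeodesic. With $C=C(2A+1)$, these two arcs therefore lie within distance $C$ of $[z,p]$ and $[z,q]$, respectively.

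For $z=o$ this gives $|p|\geq|w|+d(w,p)-2C-1$, and likewise for $q$. Adding, we get $(p|q)\geq\ell(\gamma)-2C-1$. For $\gamma=[p,q]$ and arbitrary $z$, it gives $\ell(\gamma)\geq\min\{(p|z),(z|q)\}-C-\frac12$. Both items follow with $\delta=3C+2$.
\end{proof}

Fix $0<\theta\leq\frac12$. Let $A=3/\theta$, let $\delta$ be given by Lemma~\ref{lem:hyp}, and set
\begin{equation}\label{eq:constants}
L=\frac{12\delta+4}{\theta},\qquad R=2L+9\delta.
\end{equation}

\begin{definition}[\textbf{Ascending paths and links}]
A path $\gamma$ is \textit{ascending} for $u\in\W$ if
\[
u(\gamma(t))-u(\gamma(s))\geq\theta(t-s)-3\qquad\text{for all }s\leq t.
\]
A \textit{link} is a triple $(a,\gamma,b)$, where $a,b\in M$ and $\gamma$ is an ascending path from a point $a'$ to a point $b'$, such that $(a|a')\geq\ell(\gamma)+R$ and $(b|b')\geq\ell(\gamma)+R$.
\end{definition}

Ascending paths are $A$-quasigeodesics because $u$ is $2$-Lipschitz. A link says nothing about the values of $u$ at $a$ and $b$. Nevertheless, links cannot close up.

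\begin{lemma}[\textbf{Links do not form cycles}]\label{lem:cycle}
Given $u\in\W$ and $k\geq1$, there is no family of links $(a_i,\gamma_i,b_i)$, indexed by $i\in\mathbb Z/k\mathbb Z$, whose levels $\ell_i=\ell(\gamma_i)$ satisfy
\begin{equation}\label{eq:cycle}
(b_i|a_{i+1})\geq\max\{\ell_i,\ell_{i+1}\}+L+2\delta\qquad\text{for all }i.
\end{equation}
\end{lemma}

\begin{proof}
Take such a family with $k$ minimal. We claim that
\begin{equation}\label{eq:gap}
|\ell_i-\ell_{i+1}|>L+7\delta\qquad\text{for all }i.
\end{equation}
Suppose that this fails for some $i$, and let $l=\max\{\ell_i,\ell_{i+1}\}$. Then $(b_i'|b_i)$, $(b_i|a_{i+1})$ and $(a_{i+1}|a_{i+1}')$ are all at least $l+L+2\delta$, so $(b_i'|a_{i+1}')\geq l+L$. In particular, $|b_i'|$ and $|a_{i+1}'|$ are at least $l+L$.

For $t\in\{l,l+L\}$, let $x_t$ be the last point of $\gamma_i$ with $|x_t|=t$, and let $y_t$ be the first point of $\gamma_{i+1}$ with $|y_t|=t$. By Lemma~\ref{lem:hyp}\textbf{(a)}, both $(x_t|b_i')$ and $(a_{i+1}'|y_t)$ are at least $t-\delta$. Hence $(x_t|y_t)\geq t-3\delta$, that is, $d(x_t,y_t)\leq6\delta$. Now $x_l$ precedes $x_{l+L}$, whereas $y_{l+L}$ precedes $y_l$. As both paths are ascending,
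\[
2(\theta L-3)\leq u(x_{l+L})-u(x_l)+u(y_l)-u(y_{l+L})\leq24\delta.
\]
This contradicts~\eqref{eq:constants} and proves~\eqref{eq:gap}. In particular, $k\geq2$.

Choose $j$ with $\ell_j$ maximal. In the list $b_{j-1},a_j,a_j',b_j',b_j,a_{j+1}$, any two consecutive points have Gromov product at least $\ell_j-\delta$. By Lemma~\ref{lem:hyp}\textbf{(b)} and~\eqref{eq:gap},
\[
(b_{j-1}|a_{j+1})\geq\ell_j-5\delta>\max\{\ell_{j-1},\ell_{j+1}\}+L+2\delta.
\]
Thus deleting the $j$-th link preserves~\eqref{eq:cycle}, contrary to the minimality of $k$.
\end{proof}

We can now prove the main result.

\begin{theorem}[\textbf{Existence of entire graphs}]\label{thm:main}
Let $M$ be a non-compact simply connected surface with $\Ch(M)>0$, and let $H\in\mathcal C^\infty(M)$ satisfy $\I(H)<1$. Then, for every $\tau\in\mathcal C^\infty(M)$:
\begin{itemize}
\item[\textbf{(a)}] The space $\E^3(M,\tau)$ has an entire graph with mean curvature $H$.
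\item[\textbf{(b)}] The spacetime $\LL^3(M,H)$ has an entire spacelike graph with mean curvature $\tau$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:twin} it suffices to prove \textbf{(b)}. Lemma~\ref{lem:potential} provides a potential with $\|Z\|\leq1-2\theta$ for some $\theta\in(0,\frac12]$, so that $F\geq2\theta\|\cdot\|$. We use the constants $A,\delta,L,R$ associated with $\theta$. A light line of an element of $\W$ is ascending for that element, so it is an $A$-quasigeodesic. Consequently it leaves every compact set at both ends, and $|\gamma(t)|\to\infty$ at an infinite end of its parameter interval.

\smallskip
\noindent\textit{Step 1: countably many conditions exclude all light lines.}
Let $\gamma:(t_-,t_+)\to M$ be a light line of some element of $\W$, with $t_-<0<t_+$. We choose a bounded open interval $I$ with $0\in I\subset(t_-,t_+)$ as follows. Each finite end of $(t_-,t_+)$ is also an end of $I$. At each infinite end, we take $I$ so long that
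\begin{equation}\label{eq:tail}
|\gamma(t)|\geq|\gamma(0)|+R+\delta\qquad\text{for all }t\in(t_-,t_+)\setminus I.
\end{equation}
Set $\varepsilon=\min\{1,\frac12\theta|I|\}$. For $u\in\W$, let $s_u(\gamma|_I)$ be the supremum of the slacks of compact subarcs of $\gamma|_I$. It is continuous in $u$, because the functions $u\circ\gamma$ are $2$-Lipschitz on the bounded interval $I$.

The open sets $\{u\in\W:s_u(\gamma|_I)<\varepsilon\}$ cover the set of functions having a light line. Take a countable subcover, with data $(\gamma_i,I_i,\varepsilon_i)$, $i\geq1$, allowing repetitions. (If no element of $\W$ has a light line, then Lemma~\ref{lem:convergence} already gives the theorem.) We will show that, for every $m$ and every relatively compact open set $U$, there is a limit solution $u$ on $U$ with
\begin{equation}\label{eq:goal}
s_u(\gamma_i|_{I_i})\geq\varepsilon_i\qquad\text{for }1\leq i\leq m.
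\end{equation}
This is enough. Letting $m\to\infty$ while $U$ exhausts $M$, a subsequential limit in $\W$ satisfies these inequalities for all $i$. It has no light lines, so it is an entire solution by Lemma~\ref{lem:convergence}.

\smallskip
\noindent\textit{Step 2: sources and sinks.}
Fix $m$ and $U$, and let $T=2R+\max_{i\leq m}|\gamma_i(0)|$. For $i\leq m$, choose parameters $t_i^-<0<t_i^+$ so close to the ends of $\gamma_i$ that:
\begin{itemize}
\item the points $p_i^\pm=\gamma_i(t_i^\pm)$ lie outside $\overline U$;
\item the restriction $c_i$ of $\gamma_i$ to $\overline{I_i}\cap[t_i^-,t_i^+]$ has length at least $\frac12|I_i|$;
\item at an infinite end, $t_i^\pm\notin\overline{I_i}$ and $|p_i^\pm|\geq T$.
\end{itemize}
We call $p_i^\pm$ \textit{remote} if it corresponds to an infinite end. In that case, its \textit{tail} is the arc of $\gamma_i$ between it and $c_i$. If $p_i^\pm$ is not remote, then it is an endpoint of $c_i$.

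Let $r=\frac1{5m}\min_{i\leq m}\varepsilon_i$. Take smooth functions $\beta_i^\pm\geq0$ with integral $1$, positive at $p_i^\pm$, and compactly supported in $B(p_i^\pm,r)\setminus\overline U$. We apply Proposition~\ref{prop:fixed} with $Q=[0,1]^m$ and
\[
\sigma_x^\pm=\sum_{i=1}^mx_i\beta_i^\pm,\qquad\Psi_i(u)=\min\left\{1,\max\left\{0,1-\frac{s_u(c_i)}{\varepsilon_i}\right\}\right\},
\]
where $K$ contains the arcs $c_i$ and the supports of the $\beta_i^\pm$. We obtain a limit solution $u$ on $U$ and $x=\Psi(u|_K)$. If $x=0$, then~\eqref{eq:goal} holds, so suppose that $x\neq0$.

For each $i$ with $x_i>0$, the proposition gives $j$ with $x_j>0$ and $s_u(p_i^+,p_j^-)\leq4r$. Hence there is a path from $p_i^+$ to $p_j^-$ with slack less than $5r$, which we call a \textit{bridge}. Iterating $i\mapsto j$, we find a cycle of distinct indices. The corresponding arcs $\gamma_i|_{[t_i^-,t_i^+]}$ and bridges form a closed path $\Gamma$. For each index in the cycle we have
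\begin{equation}\label{eq:slacks}
s_u(c_i)<\varepsilon_i\leq\min\{1,\theta\Long(c_i)\},
\end{equation}
and the total slack of the bridges is less than $\min_{i\leq m}\varepsilon_i$.

\smallskip
\noindent\textit{Step 3: the closed path $\Gamma$ cannot exist.}
If $\Gamma$ has no remote points, then it consists of arcs $c_i$ and bridges. By~\eqref{eq:slacks}, its slack is less than $2\theta\Long(\Gamma)$. But the slack of a closed path is its $F$-length, which is at least $2\theta\Long(\Gamma)$. Thus $\Gamma$ has remote points, and we cut it at all of them.

Consider a resulting piece, which runs from a remote point $a$ to a remote point $b$. Tails can occur only at its beginning and at its end. Removing them leaves a path $\gamma$, from $a'$ to $b'$, made of arcs $c_i$ and bridges. A subarc of $\gamma$ of length $t$ has slack at most $\theta t+3$. Indeed, the arcs $c_i$ which it contains entirely contribute at most $\theta t$, the two or fewer which it contains partially contribute at most $2$, and the bridges contribute at most $1$. Since $F\geq2\theta\|\cdot\|$, the path $\gamma$ is ascending for $u$.

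Suppose first that the piece contains some $c_i$. Then $\ell(\gamma)\leq T-2R$, and we claim that $(a,\gamma,b)$ is a link. If $a=a'$, then $(a|a')=|a|\geq T$. Otherwise the piece begins with the tail of some $p_j^-$ and contains $c_j$. Lemma~\ref{lem:hyp}\textbf{(a)} and~\eqref{eq:tail} then give $(a|a')\geq|\gamma_j(0)|+R\geq\ell(\gamma)+R$. The same argument applies to $b$.

Any other piece is a single bridge $\gamma$. If $\ell(\gamma)\leq T-R$, then $(a,\gamma,b)$ is again a link. If $\ell(\gamma)>T-R$, we discard the piece. In that case
\[
(a|b)\geq T-R-\delta\geq(T-2R)+L+2\delta.
\]
The adjacent pieces contain arcs $c_i$, so their links have level at most $T-2R$, and~\eqref{eq:cycle} holds between them. Any other two consecutive links share a remote point $b$. They satisfy~\eqref{eq:cycle} because $(b|b)\geq T$ and their levels are at most $T-R$. We have contradicted Lemma~\ref{lem:cycle}. Hence $x=0$, and the proof is complete.
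\end{proof}

\begin{corollary}[\textbf{The Cheeger threshold is exact}]\label{cor:cheeger}
Let $M$ be any non-compact simply connected surface, and let $\tau\in\mathcal C^\infty(M)$.
\begin{itemize}
\item[\textbf{(a)}] Every $H\in\mathcal C^\infty(M)$ with $\sup_M|H|<\frac12\Ch(M)$ is the mean curvature of an entire graph in $\E^3(M,\tau)$.
\item[\textbf{(b)}] If $\sup_M|\tau|<\frac12\Ch(M)$, then every smooth function on $M$ is the mean curvature of an entire spacelike graph in $\LL^3(M,\tau)$.
\end{itemize}
In particular, if $\Ch(M)>0$, then $\E^3(M,\tau)$ has an entire minimal graph, and $\frac12\Ch(M)$ is the supremum of the constant mean curvatures of its entire graphs.
\end{corollary}

\begin{proof}
Either inequality forces $\Ch(M)>0$. Since $\I(H)\leq2\sup_M|H|/\Ch(M)$, with equality for constant $H$, the statements follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:potential}\textbf{(a)}.
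\end{proof}

\begin{remark}[\textbf{Completeness}]
Assume that $M$ is complete. If $\I(H)<\lambda<1$, then Lemma~\ref{lem:potential} gives a section of $\LL^3(M,H)$ with induced metric at least $(1-\lambda^2)g$, which is a complete spacelike surface. However, one cannot both prescribe an arbitrary mean curvature and require completeness.

To see this, take $Z=0$ and $\varepsilon(p)=4^{-|p|}$. Let $\tau>0$ grow so fast that $\varepsilon(p)\int_{B(p,\varepsilon(p)/4)}\tau>\Area(B(o,|p|+1))$ for all $p$. Given an entire solution, Lemma~\ref{lem:flux} shows that each $p$ is joined to some $q$ with $|q|=|p|+1$ by a minimizing geodesic of slack less than $\varepsilon(p)$. By the Cauchy--Schwarz inequality, the induced length of this geodesic is at most $(2\varepsilon(p)(2|p|+1))^{1/2}$. Iterating, we obtain a divergent path of finite induced length.
\end{remark}

\section{Critical mean curvature}\label{sec:crit}

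We now consider constant $H$ with $|H|=\frac12\Ch(M)$. A simple example shows that the inequalities in Corollary~\ref{cor:cheeger} have to be strict, even when $\Ch(M)>0$.

\begin{example}[\textbf{Attained Cheeger constant}]
Consider the metric $\df r^2+\rho(r)^2\df\vartheta^2$ on $\R^2$, where $\rho(r)=\sinh r$ outside a compact subinterval of $(0,\infty)$. The quotient $q(r)=\rho(r)/\int_0^r\rho$ tends to $\infty$ as $r\to0$ and to $1$ as $r\to\infty$. If $\rho$ is small enough somewhere in that subinterval, then $q$ attains a minimum $q_0\in(0,1)$. The field $q^{-1}\partial_r$ has divergence $1$, so $\Ch(M)=q_0$, and a disk realizes this value. By Lemma~\ref{lem:potential}\textbf{(a)}, no $\E^3(M,\tau)$ has an entire graph with mean curvature $\frac12\Ch(M)$.
\end{example}

The complete plane $\mathbb M^2(\kappa)$ of constant curvature $\kappa\leq0$ has Cheeger constant $\sqrt{-\kappa}$, and there the critical value is allowed. For $|H|=\frac12\sqrt{-\kappa}$, the spacetime $\LL^3(\mathbb M^2(\kappa),H)$ is $\LL^3$ if $\kappa=0$ and anti--de Sitter if $\kappa<0$. The idea of normalizing the slope of approximate solutions by a topological argument appears in~\cite{DLM}, where the normal at a point is prescribed. We normalize an averaged slope, which passes to uniform limits.

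\begin{theorem}[\textbf{Base surfaces of constant curvature}]\label{thm:forms}
Let $\kappa\leq0$ and $H\in\R$, and let $\tau$ be any smooth function on $M=\mathbb M^2(\kappa)$. The following are equivalent:
\begin{itemize}
\item[\textbf{(a)}] $|H|\leq\frac12\sqrt{-\kappa}$.
\item[\textbf{(b)}] The space $\E^3(M,\tau)$ has an entire graph with mean curvature $H$.
\item[\textbf{(c)}] The spacetime $\LL^3(M,H)$ has an entire spacelike graph with mean curvature $\tau$.
\end{itemize}
In particular, every smooth function on $\R^2$ is the mean curvature of an entire spacelike graph in $\LL^3$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:twin}, Lemma~\ref{lem:potential}\textbf{(a)} and Theorem~\ref{thm:main}, we only have to prove \textbf{(c)} when equality holds in \textbf{(a)}. After rescaling and choosing the orientation, $(\kappa,H)$ is $(0,0)$ or $(-1,\frac12)$. We use the rotationally invariant potential given by $Z=0$ in the first case and by $JZ=\tanh(\frac r2)\,\partial_r$ in the second, where $r=|\cdot|$. Thus $\|Z\|<1$ and $Z(o)=0$.

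We begin by finding all functions with a light line. Take positively oriented coordinates in which $g=\rho(y)^2(\df x^2+\df y^2)$, with $\rho=1$ on $\R^2$ or $\rho=1/y$ on the upper half-plane. The form $\langle Z,\cdot\rangle+\rho\,\df x$ is closed, so it equals $\df w$ for a smooth function $w$ with $w(o)=0$. Since
\[
F-\df w=\rho\left(\sqrt{\df x^2+\df y^2}-\df x\right)\geq0,
\]
we have $w\in\W$, and the horizontal lines oriented by $\partial_x$ are light lines of $w$.

Suppose that the oriented line $y=1$ is a light line of $u\in\W$. Then $u-w$ is constant on it. Along any path, $u-w$ increases by at most the slack of the path with respect to $w$. For fixed $p$, the coordinate segments from $(-T,1)$ to $p$ and from $p$ to $(T,1)$ have slack $O(1/T)$ with respect to $w$. Hence $u-w$ takes the same constant value at $p$, and $u=w$.

Light lines minimize $F$-length, so they are geodesics of the Finsler metric $F$. They are defined on $\R$ because $M$ is complete. Orientation-preserving isometries change $F$ by an exact form, so they preserve its oriented geodesics, and they act transitively on unit vectors. Thus every light line is the line $y=1$ in suitable coordinates as above.

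Identify $T_oM$ with $\mathbb C$, and let $\gamma_e$ be the unit speed $F$-geodesic with $\gamma_e'(0)=e$, for $|e|=1$. We have shown that exactly one function $w_e\in\W$ has $\gamma_e$ as a light line. Every element of $\W$ with a light line has one through $o$, so it is some $w_e$. Moreover, $w_e$ is smooth, $\nabla w_e(o)=e$, and $e\mapsto w_e$ is equivariant under rotations. Hence, for a small $r_0>0$ and a suitable $c\in\mathbb C$, the functional
\[
P(u)=c\int_0^{2\pi}u\bigl(\exp_o(r_0e^{i\vartheta})\bigr)e^{i\vartheta}\,\df\vartheta
\]
satisfies $P(w_e)=e$ for all $e$. By Lemma~\ref{lem:convergence}, it suffices to find on each relatively compact open set $U$ a limit solution with $P(u)=0$.

Let $T$ be large. For $p\in M$, let $\beta_p\geq0$ be a smooth function of $d(p,\cdot)$, with a profile independent of $p$, which is positive at $p$ and supported in $B(p,1/T)$. We apply Proposition~\ref{prop:fixed} with $Q$ the closed unit disk, $K$ a large closed ball, and
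\[
\Psi(u)=\frac{P(u)}{\max\{1,|P(u)|\}},\qquad\sigma^\pm_{te}=t\,\beta_{\gamma_{-e}(\mp T)}\qquad(0\leq t\leq1,\ |e|=1).
\]
Call $u_T$ the resulting limit solution on $U$. If $P(u_T)\neq0$, let $e_T=P(u_T)/|P(u_T)|$. The arc $\gamma_{-e_T}|_{[-T,T]}$ minimizes $F$-length, so the proposition shows that its slack with respect to $u_T$ is at most $4/T$. If this happened along a sequence $T\to\infty$, then a subsequence would satisfy $e_T\to e$ and $u_T\to w_{-e}$. Then $P(u_T)\to-e$ and $e_T\to-e$, a contradiction. Hence $P(u_T)=0$ for large $T$.
\end{proof}

\begin{remark}[\textbf{Non-negative curvature}]
When $Z=0$ and $M$ is complete, light lines are complete minimizing geodesics. By the splitting theorem, a complete non-flat plane with non-negative curvature has none. Lemma~\ref{lem:convergence} and Theorem~\ref{thm:forms} therefore give an entire minimal graph in $\E^3(M,\tau)$ for every complete plane $M$ with non-negative curvature and every $\tau$.
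\end{remark}

We finish with the counterexample to Manzano's conjecture. Fix a smooth function $h:\R\to[\frac1{2\pi},1]$ with $h(-1)=\frac1{2\pi}$ and $h=1$ outside $(-2,0)$. Let $M_0$ be $\R^2$ with the metric
\begin{equation}\label{eq:metric}
g=\frac{\df x^2}{1-\frac14\sin^2y}+h(x)^2\,\df y^2.
\end{equation}
This metric has bounded curvature and is bi-Lipschitz to the Euclidean one, so it is complete and $\Ch(M_0)=0$. The lines $y\in\pi\mathbb Z$ are minimizing geodesics, and passing from one to another is cheaper along $x=-1$ than in the half-plane $x\geq0$. We will put strong sources on $y=0$, which force $u$ to grow at almost unit rate along that line. This growth will be incompatible with sinks placed on a distant parallel line.

\begin{theorem}[\textbf{A Killing submersion without entire minimal graphs}]\label{thm:counter}
There is $\tau\in\mathcal C^\infty(M_0)$ such that:
\begin{itemize}
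\item[\textbf{(a)}] The space $\E^3(M_0,\tau)$ has no entire graph with constant mean curvature. In particular, it has no entire minimal graph.
\item[\textbf{(b)}] The Lorentzian product $\LL^3(M_0,0)$ has no entire spacelike graph with mean curvature $\tau$.
\end{itemize}
\end{theorem}

\begin{proof}
Non-zero constant mean curvature is excluded by $\Ch(M_0)=0$, so by Theorem~\ref{thm:twin} it suffices to prove \textbf{(b)}. We take $Z=0$ and $o=(0,0)$, so that $d_F=d$ and solutions are $1$-Lipschitz. Let
\[
\Pi=\{x\geq0\},\qquad\Phi(y)=\tfrac12\int_0^y|\sin t|\,\df t,\qquad p_{k,j}=(k,j\pi),\qquad\varepsilon_k=2^{-k},
\]
for integers $k,j\geq0$. Note that $\Phi(j\pi)=j$.

\smallskip
\noindent\textit{Step 1: minimizing geodesics.}
The functions $\pm x\pm\Phi(y)$ have unit gradient on $\Pi$. Hence any path $\gamma$ in $\Pi$ from $p_{k,j}$ to $z=(x,y)$ satisfies
\begin{equation}\label{eq:lower}
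\Long(\gamma)\geq|x-k|+|\Phi(y)-j|.
\end{equation}
On the other hand, let $i\pi$ be a multiple of $\pi$ nearest to $y$. The polygonal path through $(-1,j\pi)$, $(-1,i\pi)$ and $(x,i\pi)$ shows that
\begin{equation}\label{eq:upper}
d(p_{k,j},z)\leq k+x+\tfrac12|\Phi(y)-j|+4\qquad\text{for all }z\in\Pi.
\end{equation}
Therefore, if a minimizing geodesic from $p_{k,j}$ to $z$ lies in $\Pi$, then
\begin{equation}\label{eq:strip}
|\Phi(y)-j|\leq4\min\{k,x\}+8.
\end{equation}

We claim that, for $k\geq1$, there is a ball $B_{k,j}$ centered at $p_{k,j}$ such that every point $z\notin B_{k,j}$ joined to $p_{k,j}$ by a minimizing geodesic in $\Pi$ satisfies
\begin{equation}\label{eq:next}
d(p_{k,j},z)\geq1+d(p_{k+1,j},z)-\varepsilon_k.
\end{equation}
Let $d_1\geq d$ be the distance obtained by replacing $h$ with $1$ in~\eqref{eq:metric}. It is invariant under horizontal translations. Thus $E(t,y)=d_1((0,j\pi),(t,y))-t$ is non-negative, non-increasing in $t\geq0$, and $1$-Lipschitz in $y$. It converges as $t\to\infty$, uniformly for bounded $y$. For the points $z$ under consideration, $d(p_{k,j},z)=d_1(p_{k,j},z)$, and $y$ is bounded by~\eqref{eq:strip}. So $x\to\infty$ as $z$ diverges, and
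\[
d(p_{k,j},z)-d(p_{k+1,j},z)\geq1+E(x-k,y)-E(x-k-1,y)\longrightarrow1.
\]
This proves the claim.

\smallskip
\noindent\textit{Step 2: the function $\tau$.}
For $k\geq1$ and $j\geq0$, let $\beta_{k,j}\geq0$ be smooth, with integral $1$ and support in $B(p_{k,j},\frac14\varepsilon_k)$. These balls form a locally finite disjoint family in $\Pi$. We set $\tau=\tau^+-\tau^-$, where
\[
\tau^-=\sum_{k,j\geq1}m_{k,j}\beta_{k,j},\qquad\tau^+=\sum_{k\geq1}m_{k,0}\beta_{k,0}.
\]
We choose first the masses with $j\geq1$, and then those with $j=0$, so that
\begin{equation}\label{eq:masses}
\varepsilon_km_{k,j}>\Area(B_{k,j})\quad(j\geq1),\qquad\varepsilon_km_{k,0}>\Area(B_{k,0})+2\int_{B_{k,0}}\tau^-.
\end{equation}

Suppose that $u$ is an entire solution with $u(o)=0$. Then $-u$ is a solution for $-\tau$. Apply Lemma~\ref{lem:flux} at $p=p_{k,j}$ with $\varepsilon=\varepsilon_k$, to $u$ if $j=0$ and to $-u$ if $j\geq1$. The function $\eta$ is at most $1$, and it is at least $\frac12\varepsilon_k$ on $\supp\beta_{k,j}$. In view of~\eqref{eq:masses}, we obtain:
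\begin{itemize}
\item[(i)] For $k\geq1$ there is $z\notin B_{k,0}$ with $s_u(p_{k,0},z)<\varepsilon_k$.
\item[(ii)] For $k,j\geq1$ there is $z$ with $s_{-u}(p_{k,j},z)<\varepsilon_k$, such that either $z\notin B_{k,j}$ or $z\in\supp\tau^+$.
\end{itemize}

For fixed $j\geq0$ and large $k$, the minimizing geodesics from $p_{k,j}$ to these points $z$ lie in $\Pi$. Indeed, by~\eqref{eq:strip}, such a geodesic can meet $\partial\Pi$ for the first time only in the compact set $\{x=0,\ |\Phi(y)-j|\leq8\}$. On the $1$-neighborhood of this set we have $\|\nabla u\|\leq1-c_j$ for some $c_j>0$. The geodesic would then have slack at least $c_j$, which is impossible once $\varepsilon_k<c_j$.

\smallskip
\noindent\textit{Step 3: the contradiction.}
For large $k$, (i) and~\eqref{eq:next} give
\[
u(p_{k+1,0})\geq u(z)-d(p_{k+1,0},z)\geq u(p_{k,0})+1-2\varepsilon_k.
\]
Since $\sum\varepsilon_k<\infty$, there is $C>0$ such that
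\begin{equation}\label{eq:growth}
u(p_{k,0})\geq k-C\qquad\text{for all }k\geq1.
\end{equation}

Fix an integer $j>2C+10$. The sequence $k-u(p_{k,j})$ is non-decreasing, and it is bounded above by $C+j\pi$. Hence $u(p_{k+1,j})-u(p_{k,j})\to1$. Let $k$ be large, and take $z$ as in (ii). If $z\notin B_{k,j}$, then the previous computation applied to $-u$ gives $u(p_{k+1,j})-u(p_{k,j})\leq-1+2\varepsilon_k$, which is false for large $k$.

Thus $z\in B(p_{n,0},\frac18)$ for some $n\geq1$. By~\eqref{eq:growth} we have $u(z)\geq n-C-\frac18$. The minimizing geodesic from $p_{k,j}$ to $z$ lies in $\Pi$, so~\eqref{eq:lower} gives $d(p_{k,j},z)\geq k-n+j-\frac18$. Therefore
\[
u(p_{k,j})>u(z)+d(p_{k,j},z)-\varepsilon_k\geq k+j-C-1.
\]
However, \eqref{eq:upper} gives $u(p_{k,j})\leq d(o,p_{k,j})\leq k+\frac j2+4$. This contradicts the choice of $j$.
\end{proof}

\begin{remark}[\textbf{Killing fields of variable length}]
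When the Killing field has length $\mu$, the non-existence theorem of~\cite{DLM} involves the Cheeger constant with density, $\inf_D\int_{\partial D}\mu\big/\int_D\mu$. Corollary~\ref{cor:cheeger} does not extend to this setting. Take $g$ and $\tau$ as in Theorem~\ref{thm:counter}, let $\mu=\sqrt{1+x^2+y^2}$, and consider
\[
\mu^{-2}g+\mu^2\left(\df z+g(Z_\tau,\cdot)\right)^2.
\]
This is a Killing submersion over the complete plane $(\R^2,\mu^{-2}g)$. Computed with respect to $g$, its Cheeger constant with density is $\inf_D\Long(\partial D)/\int_D\mu^{-1}$. This is positive, because $g$ is bi-Lipschitz to the Euclidean metric, for which the field $(x,y)/\mu$ has norm less than $1$ and divergence at least $1/\mu$.

The area of the graph of $v$ is $\int(\mu^{-4}+\|Y\|^2)^{1/2}$, where $Y=\nabla v+Z_\tau$ and all quantities refer to $g$. An entire minimal graph would give an entire function $u$ with $\nabla u=(\mu^{-4}+\|Y\|^2)^{-1/2}JY$, whence $\diver(\mu^{-2}\nabla u/\nu_u)=2\tau$. Since $\mu\geq1$, Lemma~\ref{lem:flux} holds for this equation as well. The proof of Theorem~\ref{thm:counter} uses the equation only through that lemma, so this space has no entire minimal graph.
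\end{remark}

\end{document}
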